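\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title[Pointed rank one Hopf algebras]{A short proof of the classification of pointed rank one Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Scherotzke's classification of the finite-dimensional pointed rank one Hopf algebras in characteristic $p$ that are generated by the first term of the coradical filtration. Existence, completeness of the list and the isomorphism criterion are derived, for the three types at once, from one polynomial identity. In the third type this identity follows by conjugation and interpolation over $\F_p$. The ground field need not be algebraically closed.
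\end{abstract}

\maketitle

\section{Introduction}

Krop and Radford \cite{KR} attached a rank to Hopf algebras $H$ whose coradical is a Hopf subalgebra. In characteristic zero they listed the finite-dimensional pointed ones of rank one that are generated by the term $H_1$ of the coradical filtration. Scherotzke \cite{Sc} solved the same problem over algebraically closed fields of characteristic $p>0$, where two further families occur. We give a short proof of her classification, valid over every field $k$ of characteristic $p$.

Each Hopf algebra on the list is generated by its group $G$ of group-like elements and by one element $x$, with
\[
\Delta(x)=x\otimes a+1\otimes x,\qquad gxg^{-1}=\chi(g)x+c(g)(a-1)\quad(g\in G).
\]
Here $a$ is central in $G$, $\chi$ is a linear character and $c$ is a cocycle. There is one further relation, and its form depends on the action of $a$.

In the first type $\chi(a)$ is a root of unity of order $n>1$, and $x^n=\alpha(a^n-1)$. In the second type $a$ commutes with $x$, and $x^p=\beta x+\alpha(a^p-1)$. In the third type $axa^{-1}=x+a-1$, and $x^p=x+\alpha(a^p-1)$. Definition \ref{tuple} gives the exact conditions on the parameters, Theorem \ref{main} is the classification, and Lemma \ref{iso} decides when two members of the list are isomorphic.

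The hard step is to find $\Delta(x^p)$ in the third type. In \cite[4.6--4.10]{Sc} every coefficient of $\Delta(x)^m$ is computed by recursion and then reduced modulo $p$. Wang, You and Chen \cite[Section 2]{WYC} recast the classification over arbitrary fields in terms of Hopf--Ore extensions \cite{P}, but they quote this computation and the determination of the relations from \cite{Sc}. The shortest treatment of this step known to us uses Jacobson's formula for $(y+z)^p$ \cite[pp.~186--187]{J}, together with the identity $(t(1-t)\partial_t)^{p-1}t=t-t^p$. See Xiong \cite[Section 2.3]{X}, and also \cite{WW}.

We need neither of these tools. In the third type, $x^p-x$ commutes with $a$. Conjugating by the powers of $a$ therefore tells us the value of $(x+\lambda a)^p-(x+\lambda a)$ at every $\lambda\in\F_p$, and these values and the leading coefficient determine it as a polynomial in $\lambda$. We also avoid the usual analysis of a minimal relation for $x$ over $kG$, which rests on Hopf modules and on the vanishing of $q$-binomial coefficients. The relation is read off from Lemma \ref{key}, and a single coefficient of the coproduct shows both that there are no further relations and that the rank is one.

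Several ingredients are borrowed. Lemmas \ref{skew} and \ref{normal} are in substance in \cite{KR,Sc,WYC}, and the use of the Ore extension follows \cite{WYC}. For scalar $\lambda$, the identity in the third type is part of \cite[Corollary 4.10]{Sc}. The element $1-a^{-1}$ in our proof of it appears at the end of \cite{Sc}, where it identifies the smallest example, due to Radford \cite{R}, with a restricted enveloping algebra. The injectivity argument in Theorem \ref{main} is the standard one behind the Heyneman--Radford theorem \cite[Theorem 5.3.1]{M}. Our contribution is the interpolation argument and the uniform deduction of the classification from it. No result of \cite{Sc} is assumed, and its results on modules are not discussed.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic $p>0$. Let $H$ be a pointed Hopf algebra with group of group-like elements $G$. Its coradical is $H_0=kG$, and
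\[
H_1=\Delta^{-1}(H\otimes H_0+H_0\otimes H).
\]
We say that $H$ has \emph{rank one} if $\dim k\otimes_{H_0}H_1=2$. For $g,h\in G$ let $P_{g,h}$ be the space of all $z\in H$ with $\Delta(z)=z\otimes g+h\otimes z$.

We quote three textbook facts.

\begin{lemma}\label{facts}\leavevmode
\begin{enumerate}
\item \textup{(Taft--Wilson \cite{TW}, \cite[Theorem 5.4.1]{M})} Let $H$ be pointed, and write $P_{g,h}=k(g-h)\oplus P'_{g,h}$ for all $g,h\in G$. Then $H_1=kG\oplus\bigoplus_{g,h}P'_{g,h}$.
\item \textup{\cite[Lemma 5.3.4]{M}} If a coalgebra is the union of subspaces $F_0\subset F_1\subset\cdots$ with $\Delta(F_m)\subset\sum_iF_i\otimes F_{m-i}$, then its coradical lies in $F_0$.
\item \textup{\cite[Chapter 2]{GW}} Let $\sigma$ be an automorphism and $\delta$ a $\sigma$-derivation of an algebra $B$. The algebra generated by $B$ and $x$ with relations $xb=\sigma(b)x+\delta(b)$ is a free left $B$-module on $1,x,x^2,\dots$.
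\end{enumerate}
\end{lemma}

The first fact provides the generator $x$.

\begin{lemma}\label{skew}
Let $H$ be pointed of rank one. There is exactly one $a\in G$ with $P_{a,1}\neq k(a-1)$, and it is central in $G$. For any $x\in P_{a,1}\setminus k(a-1)$ we have $P_{a,1}=kx\oplus k(a-1)$, and $1,x$ is a basis of the left $kG$-module $H_1$. There are a linear character $\chi:G\to k^*$ and a map $c:G\to k$ such that, for all $g,h\in G$,
\begin{gather}
gxg^{-1}=\chi(g)x+c(g)(a-1),\label{conj}\\
c(hg)=\chi(g)c(h)+c(g),\qquad\text{and $c=0$ if $a=1$.}\label{cocycle}
\end{gather}
\end{lemma}

\begin{proof}
Since $P_{hg,h}=hP_{g,1}$, we may take $P'_{hg,h}=hP'_{g,1}$ in Lemma \ref{facts}(1). Thus $H_1$ is free over $kG$ on $1$ together with bases of the spaces $P'_{g,1}$. Rank one therefore means $\sum_g\dim P'_{g,1}=1$. This gives $a$ and the descriptions of $P_{a,1}$ and $H_1$.

Conjugation by $g$ maps $P_{a,1}/k(a-1)$ onto the corresponding space for $gag^{-1}$, so $a$ is central by uniqueness. Hence $G$ acts on $P_{a,1}$ and fixes $a-1$. Equations \eqref{conj} and \eqref{cocycle} express this action, where we put $c=0$ if $a=1$.
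\end{proof}

\begin{defi}[the three types]\label{types}
Let $G$ be a finite group, $a\in Z(G)$, $\chi:G\to k^*$ a linear character and $c:G\to k$ a map satisfying \eqref{cocycle}. The quadruple $(G,a,\chi,c)$ is of
\begin{itemize}
\item \emph{first type} if $\chi(a)\neq1$ and $c=0$;
\item \emph{second type} if $\chi(a)=1$ and $c(a)=0$;
\item \emph{third type} if $\chi=1$ and $c(a)=1$.
\end{itemize}
We let $n$ be the order of $\chi(a)$ in the first type, and $n=p$ in the other two.
\end{defi}

\begin{lemma}\label{normal}
If $G$ is finite, the element $x$ in Lemma \ref{skew} can be chosen so that $(G,a,\chi,c)$ is of one of the three types.
\end{lemma}

\begin{proof}
From $c(ag)=c(ga)$ we get $(\chi(a)-1)c(g)=(\chi(g)-1)c(a)$. If $\chi(a)\neq1$, replace $x$ by $x+c(a)(\chi(a)-1)^{-1}(a-1)$. Then $c(a)=0$, and hence $c=0$. If $\chi(a)=1$ and $c(a)\neq0$, then $\chi=1$, and we divide $x$ by $c(a)$. The remaining case is the second type.
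\end{proof}

\section{Hopf--Ore extensions of first, second and third type}

For the whole of this section we fix a quadruple $(G,a,\chi,c)$ of one of the three types and put $q=\chi(a)$. We study the algebra $U$ generated by $kG$ and $x$ subject only to \eqref{conj}.

These relations can be written $xg=\sigma(g)x+\delta(g)$, with $\sigma(g)=\chi(g)^{-1}g$ and $\delta(g)=c(g^{-1})g(a-1)$. By \eqref{cocycle}, $\delta$ is a $\sigma$-derivation of $kG$. So the elements $gx^i$ form a basis of $U$, by Lemma \ref{facts}(3). The assignments
\[
\Delta(x)=x\otimes a+1\otimes x,\qquad \epsilon(x)=0,\qquad S(x)=-xa^{-1}
\]
respect \eqref{conj}, because $a$ is central in $G$ and the same three formulas hold for $a-1$ in place of $x$. They make $U$ a Hopf algebra containing $kG$ as a Hopf subalgebra.

The subspaces $F_m=\bigoplus_{i\le m}kGx^i$ satisfy $F_iF_j\subset F_{i+j}$, and hence
\begin{equation}\label{filt}
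\Delta(F_m)\subset\sum_iF_i\otimes F_{m-i}.
\end{equation}
According to the type, $a^ixa^{-i}$ equals $q^ix$, $x$ or $x+i(a-1)$. Therefore
\begin{equation}\label{central}
\text{$a^n$ is central in $U$, and $a^n\neq a$ in the first and third type,}
\end{equation}
since in those two types $a$ does not commute with $x$.

Below degree $n$ we need just one coefficient of the coproduct. Let $\bar\Delta$ be $\Delta$ followed by the projection $U\otimes U\to U/F_0\otimes U/F_0$.

\begin{lemma}\label{low}
If $2\le m<n$ and $z\in F_m\setminus F_{m-1}$, then $\bar\Delta(z)$ is a non-zero element of $F_{m-1}/F_0\otimes F_{m-1}/F_0$.
\end{lemma}

\begin{proof}
It lies in that space by \eqref{filt}. Write $z\in bx^m+F_{m-1}$ with $0\neq b\in kG$, and expand $\Delta(z)$ in the left $(kG\otimes kG)$-basis $x^i\otimes x^j$ of $U\otimes U$. The terms of $(x\otimes a+1\otimes x)^m$ with exactly one $x$ in the left factor add up to
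\[
x\otimes\sum_{j=0}^{m-1}x^jax^{m-1-j},
\]
and $x^ja$ equals $q^{-j}ax^j$ up to terms of lower degree. So the coefficient of $x\otimes x^{m-1}$ in $\Delta(z)$ is
\[
(1+q^{-1}+\dots+q^{-(m-1)})\,\Delta(b)(1\otimes a).
\]
The scalar is non-zero because $m<n$.
\end{proof}

In degree $n$ everything follows from one identity. We call $\beta\in k$ \emph{allowed} if
\[
\beta=0\ \text{ (first type)},\qquad \beta(a^p-a)=0\ \text{ (second type)},\qquad \beta=1\ \text{ (third type)}.
\]
For an allowed $\beta$ we set
\[
\varphi(T)=T^n-\beta T .
\]

\begin{lemma}\label{key}
In the polynomial ring $U[\lambda]$, with $\lambda$ central, we have
\[
\varphi(x+\lambda a)=\varphi(x)+\varphi(\lambda)a^n .
\]
\end{lemma}

\begin{proof}
\emph{First type.} Put $w=xa^{-1}$, so that $aw=qwa$. Then
\[
(x+\lambda a)^n=\big((w+\lambda)a\big)^n=\prod_{i=0}^{n-1}(q^iw+\lambda)\cdot a^n=\lambda^na^n-(-w)^na^n .
\]
Setting $\lambda=0$ shows that $-(-w)^na^n=x^n$.

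\emph{Second type.} The elements $x$ and $a$ commute, and $\beta a=\beta a^p$.

\emph{Third type.} Here $\varphi(T)=T^p-T$, so $\varphi(T-i)=\varphi(T)$ for $i\in\F_p$. With $u=1-a^{-1}$, the relation $axa^{-1}=x+a-1$ reads $xu=u(x-1)$. Hence
\[
\varphi(x)u=u\varphi(x-1)=u\varphi(x),
\]
and $\varphi(x)$ commutes with $a$. For $i=0,\dots,p-1$ we obtain
\[
\varphi(x)=a^i\varphi(x)a^{-i}=\varphi(x+ia-i)=\varphi(x+ia).
\]
Thus the polynomial $\varphi(x+\lambda a)-\varphi(x)-\varphi(\lambda)a^p$ vanishes at all $p$ points $\lambda\in\F_p$. Its degree in $\lambda$ is less than $p$, as the two terms $\lambda^pa^p$ cancel. Applying linear forms $U\to k$ to its coefficients, we see that it is zero.
\end{proof}

\begin{cor}\label{two}\leavevmode
\begin{enumerate}
\item $\Delta(\varphi(x))=\varphi(x)\otimes a^n+1\otimes\varphi(x)$.
\item Let $s,t\in k$, with $t=0$ in the first type and $s=1$ in the third. Then
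\[
\varphi\big(sx+t(a-1)\big)=\varphi(sx)+\varphi(t)(a^n-1).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply to Lemma \ref{key} the algebra map $U[\lambda]\to U\otimes U$ given by $\lambda\mapsto x\otimes1$ and $z\mapsto1\otimes z$ for $z\in U$. It sends $x+\lambda a$ to $\Delta(x)$.

(2) In the first type there is nothing to prove. In the other two, $\varphi$ is additive on commuting elements, so the left side is $\varphi(sx+ta)-\varphi(t)$. In the second type we use additivity again and $\varphi(ta)=\varphi(t)a^p$. In the third type we put $\lambda=t$ in Lemma \ref{key}.
\end{proof}

\section{Pointed rank one Hopf algebras of first, second and third type}

We now pass to quotients of $U$. Consider a tuple $D=(G,a,\chi,c,\beta,\alpha)$, where $(G,a,\chi,c)$ is of one of the three types, $\beta$ is allowed and $\alpha\in k$. Put
\[
r=\varphi(x)-\alpha(a^n-1)\in U .
\]
Corollary \ref{two}(2) with $s=\chi(g)$ and $t=c(g)$ gives
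\begin{equation}\label{defect}
\begin{split}
grg^{-1}-\chi(g)^nr={}&\beta\big(\chi(g)^n-\chi(g)\big)x\\
&+\big(\varphi(c(g))+\alpha(\chi(g)^n-1)\big)(a^n-1).
\end{split}
\end{equation}

\begin{defi}[admissible tuples]\label{tuple}
The tuple $D$ is \emph{admissible} if the right side of \eqref{defect} is zero for all $g\in G$. In that case we set $H_D=U/(r)$. Explicitly, $H_D$ is generated by $kG$ and $x$, subject to \eqref{conj} and one more relation. The relation and the conditions on $D$, for all $g\in G$, are as follows.
\begin{itemize}
\item \emph{First type:} $x^n=\alpha(a^n-1)$, where $\alpha(\chi(g)^n-1)(a^n-1)=0$.
\item \emph{Second type:} $x^p=\beta x+\alpha(a^p-1)$, where $\beta(a^p-a)=0$,
\[
\beta(\chi(g)^p-\chi(g))=0,\qquad \big(c(g)^p-\beta c(g)+\alpha(\chi(g)^p-1)\big)(a^p-1)=0 .
\]
\item \emph{Third type:} $x^p=x+\alpha(a^p-1)$, where $(c(g)^p-c(g))(a^p-1)=0$.
\end{itemize}
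\end{defi}

Up to normalization of the scalars, these are the algebras $H_R$ of rank one, $H_F$ and $H_E$ of \cite[Definitions 3.4, 3.8 and 4.13]{Sc}. We first check that they have the required properties.

\begin{prop}\label{exist}
Let $D$ be admissible. Then $H_D$ is a pointed Hopf algebra of rank one with coradical $kG$, and it is generated by $(H_D)_1=kG\oplus kGx$. The elements $gx^i$ with $g\in G$ and $0\le i<n$ form a basis.
\end{prop}

\begin{proof}
By Corollary \ref{two}(1), $\Delta(r)=r\otimes a^n+1\otimes r$. So $\epsilon(r)=0$ and $S(r)=-ra^{-n}$, and $(r)$ is a Hopf ideal. The element $r$ commutes with $x$ by \eqref{central}, and $grg^{-1}=\chi(g)^nr$ by admissibility. Hence $(r)=Ur$. Since $r$ is monic of degree $n$ in $x$, we have $U=Ur\oplus F_{n-1}$.

This gives the basis, and it identifies $H_D$ with $F_{n-1}$ as a coalgebra. By \eqref{filt} and Lemma \ref{facts}(2) the coradical is $kG$. Then $(H_D)_1$ is the kernel of $\bar\Delta$ on $F_{n-1}$, which is $F_1$ by \eqref{filt} and Lemma \ref{low}.
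\end{proof}

There are no other examples.

\begin{theo}[classification]\label{main}
Let $k$ be a field of characteristic $p>0$. A Hopf algebra $H$ over $k$ is finite-dimensional, pointed, of rank one and generated as an algebra by $H_1$ if and only if $H\cong H_D$ for an admissible tuple $D$.
\end{theo}

\begin{proof}
One direction is Proposition \ref{exist}. For the other, choose $x\in H$ as in Lemma \ref{normal}. By Lemma \ref{skew} we get a surjective Hopf algebra map $\pi:U\to H$ which is injective on $F_1$.

According to the type, let $z$ be the element $x^n$, $x^p$ or $x^p-x$ of $H$. By Corollary \ref{two}(1), $z\in P_{a^n,1}$. So Lemma \ref{skew} gives
\[
z=\gamma x+\alpha(a^n-1)
\]
for some $\gamma,\alpha\in k$, with $\gamma=0$ unless $a^n=a$. By \eqref{central}, $\gamma$ can be non-zero only in the second type, and there $\beta=\gamma$ is allowed. In every type we have thus found a tuple $D$ with $\pi(r)=0$. The right side of \eqref{defect} now lies in $F_1\cap\ker\pi=0$. Hence $D$ is admissible, and $\pi$ induces a surjection $H_D\to H$.

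It remains to see that $\pi$ is injective on $F_{n-1}$. Suppose that it is injective on $F_{m-1}$, where $2\le m<n$, and let $y\in F_m\setminus F_{m-1}$. Then $\pi$ embeds $F_{m-1}/F_0$ in $H/H_0$. By Lemma \ref{low}, $\Delta(\pi(y))$ has non-zero image in $H/H_0\otimes H/H_0$, so $\pi(y)\neq0$. Induction on $m$ completes the proof.
\end{proof}

\begin{cor}[semi-simple coradical]
Let $H$ be as in Theorem \ref{main}. If $p$ does not divide the order of $a$, and in particular if $H_0$ is semi-simple, then $H$ is of first or second type. If $H$ is cocommutative, then it is of second type with $c=0$.
\end{cor}

\begin{proof}
In the third type $c$ is a homomorphism $G\to(k,+)$ with $c(a)=1$, so $p$ divides the order of $a$. If $H$ is cocommutative, then $a=1$.
\end{proof}

Over an algebraically closed field the scalars can be normalized.

\begin{cor}[normal forms]
If $k$ is algebraically closed, then $D$ in Theorem \ref{main} can be chosen so that one of the following holds.
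\begin{itemize}
\item First type: $x^n=0$; or $x^n=a^n-1$, with $a^n\neq1$ and $\chi^n=1$.
\item Second type: $x^p=0$, with $c=0$ or $a^p=1$; or $x^p=x$, with $a^p=a$, $\chi(G)\subset\F_p^*$ and $c(G)\subset\F_p$.
\item Third type: $x^p=x$, with $a^p=1$ or $c(G)\subset\F_p$.
\end{itemize}
\end{cor}

\begin{proof}
Rescaling $x$ makes $\alpha\in\{0,1\}$ in the first type and $\beta\in\{0,1\}$ in the second. In the second and third type, replace $x$ next by $x+t(a-1)$, where $\varphi(t)=-\alpha$. By Corollary \ref{two}(2) this makes $\alpha=0$. These changes preserve the type, so the proof of Theorem \ref{main} applies to the new generator. The listed conditions are those of Definition \ref{tuple}.
\end{proof}

We end with the isomorphism problem, again over any field of characteristic $p$. The criterion contains those of \cite{Sc} for rank one, where the second type is only partly treated.

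\begin{lemma}\label{iso}
Let $D$ and $D'$ be admissible tuples, and let $n$ and $\varphi$ be those of $D$. The Hopf algebras $H_D$ and $H_{D'}$ are isomorphic if and only if $D$ and $D'$ have the same type and there exist
\begin{itemize}
\item a group isomorphism $f:G\to G'$ with $f(a)=a'$ and $\chi=\chi'\circ f$, and
\item scalars $s\in k^*$ and $t\in k$, with $t=0$ in the first type or if $a=1$, and with $s=1$ in the third type,
\end{itemize}
such that
\[
c=s\,(c'\circ f)+t(1-\chi),\qquad \beta=s^{n-1}\beta',\qquad \big(\alpha-s^n\alpha'-\varphi(t)\big)(a^n-1)=0 .
\]
\end{lemma}

\begin{proof}
An isomorphism restricts to a group isomorphism $f$, and we use $f$ to identify $G$ with $G'$. By Lemma \ref{skew} we have $a=a'$, and $x$ is sent to an element $y=sx'+t(a-1)$ with $s\neq0$. If $a=1$ we take $t=0$. We determine when such an element $y$ satisfies the relations of $H_D$.

First,
\[
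gyg^{-1}=\chi'(g)y+\big(sc'(g)+t(1-\chi'(g))\big)(a-1).
\]
So $y$ satisfies \eqref{conj} exactly when $\chi=\chi'$ and the first of the three equations holds. Evaluating at $g=a$ then shows that the types agree, that $t=0$ in the first type and that $s=1$ in the third. In particular $n=n'$, and $\beta$ is allowed for $D'$. Corollary \ref{two}(2) gives
\[
\varphi(y)=(s^n\beta'-s\beta)x'+\big(s^n\alpha'+\varphi(t)\big)(a^n-1)
\]
in $H_{D'}$. This equals $\alpha(a^n-1)$ exactly when the other two equations hold.

The conditions are therefore necessary. If they hold, then $x\mapsto y$ defines a surjective Hopf algebra map $H_D\to H_{D'}$. It is bijective, since both sides have dimension $n|G|$.
\end{proof}

\end{document}
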